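\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thr]{Convention}
\newtheorem{notat}[thr]{Notation}
\newtheorem{prob}[thr]{Problem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\rk{\operatorname{rank}_+}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Nonnegative rank of matrices of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any fixed $d\geq2$ and $\varepsilon>0$, every $d$-dimensional polytope with $n$ vertices or $n$ facets is a projection of a polytope with $O(n^{1-1/(d+1)+\varepsilon})$ facets. We deduce this from the same bound on the nonnegative rank of matrices with $n$ rows and rank $d+1$.
\end{abstract}

\maketitle

\section{Preliminaries}

The \textit{extension complexity} of a polytope $P$ is the least number of facets of a polytope that can be mapped linearly onto $P$. A \textit{slack matrix} of $P$ records, for every facet and every vertex, the slack of the vertex in an inequality defining the facet. The \textit{nonnegative rank} $\rk(A)$ of a nonnegative matrix $A$ is the least number of nonnegative rank-one matrices with sum $A$. These notions are related as follows.

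\begin{thr}[Yannakakis~\cite{Yan}; see also~\cite{GG}]\label{thrYan}
A slack matrix of a $d$-dimensional polytope $P$ has rank $d+1$, and its nonnegative rank is the extension complexity of $P$.
\end{thr}

A matrix with $n$ rows has nonnegative rank at most $n$. We are interested in how much can be saved when the ordinary rank is small.

\begin{prob}\label{prob}
Fix $d$. How large can the nonnegative rank of a nonnegative matrix with $n$ rows and rank $d+1$ be? Equivalently, how large can the extension complexity of a $d$-dimensional polytope with $n$ vertices be?
\end{prob}

Most of the work on Problem~\ref{prob} concerns $d=2$. Beasley and Laffey~\cite{BL} asked whether the value $n$ is attained in this case. Shitov~\cite{Sh1} and Padrol and Pfeifle~\cite{PP} showed that it is not for $n\geq7$, by proving the bound $\lceil 6n/7\rceil$, and Shitov~\cite{Sh2} later reached $147n^{2/3}$. Generic polytopes give a lower bound of order $\sqrt n$ for every $d\geq2$~\cite{FRT,Pad}. This order is also the correct one for the \textit{virtual} extension complexity of polygons, which is a relaxed notion~\cite{BHKL}.

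Kwan, Sauermann, and Zhao~\cite{KSZ} proved the bound $O(\sqrt n)$ for polygons inscribed in a circle and for two models of random polytopes of fixed dimension. They also constructed polytopes of dimension $n^{o(1)}$ and extension complexity $n^{1-o(1)}$. None of these papers gives a bound $o(n)$ for arbitrary polytopes of a given dimension $d\geq3$.

We prove that the quantity in Problem~\ref{prob} is
$$O\left(n^{1-\frac{1}{2\lfloor d/2\rfloor+1}+\varepsilon}\right)$$
for all $d\geq2$ and $\varepsilon>0$. So a power of $n$ can always be saved, and the exponent of the saving decays only as $1/d$. No assumption is made on the position of the vertices or on the sizes of the entries. For $d=2$ we recover the exponent of~\cite{Sh2} up to $\varepsilon$. We do not claim that our exponent is optimal.

The outline of the factorization comes from~\cite{Sh2} and, more directly, from~\cite{KSZ}. The rows are grouped into clusters, every column is near to few clusters, and different clusters share the factors responsible for their near columns. Sharing produces unwanted contributions in other positions, so one has to rescale the clusters to make these contributions smaller than the true entries. In~\cite{KSZ} this is done using the geometry of the sphere. Our main step shows that a small family of rescalings suffices for an arbitrary matrix, provided that each of the $d+1$ coordinates of a cluster is rescaled separately. A second step shows how to share factors when the coordinates are rescaled differently.

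Section~\ref{sectree} constructs the clusters. The two steps above are carried out in Sections~\ref{secweight} and~\ref{secpen}, and Section~\ref{secmain} combines them to prove the main results.

\section{Arranging the rows in a tree of cones}\label{sectree}

We keep the following setting until Theorem~\ref{thrmain}.

\begin{conv}\label{conv}
Integers $r\geq3$ and $B\geq2$ are fixed, $\delta=\lfloor(r-1)/2\rfloor$, and $n$ is sufficiently large. Implicit constants may depend on $r$ and $B$, and \textit{polylogarithmic} means at most $(\log n)^{O(1)}$. We are given a nonnegative matrix $A$ of rank at most $r$, with $n$ rows and at most $n^r$ columns. We regard its rows as vectors $x\in\R^r$ and its columns as linear forms $y$ on $\R^r$, so that the entries are $y(x)\geq0$. Families of rows are counted with multiplicities.

A \textit{cone} is the set of nonnegative combinations of linearly independent vectors, called its \textit{generators}. A linear form \textit{cuts} a cone if it is negative at some point of that cone.
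\end{conv}

We use two standard facts without further mention. First, $m$ vectors in $\R^r$ have $O(m^r)$ sign patterns under linear forms, and the same holds with vectors and forms exchanged. Second, if each of $m$ sets has probability greater than $p$, then some set of at most $1+p^{-1}\ln m$ points meets all of them, as a random choice shows. We also need the following consequence of the Upper Bound Theorem.

\begin{pr}\label{prtri}
Let $\Delta\subset\R^r$ be a cone, and let $F$ be a set of $m\geq1$ linear forms.

(i) The set of points of $\Delta$ at which all forms in $F$ are nonnegative is a union of $O(m^\delta)$ cones.

(ii) The cone $\Delta$ is a union of $O(m^{2r})$ cones, on each of which no form in $F$ takes both a positive and a negative value.
\end{pr}

\begin{proof}
A polytope of dimension at most $r-1$ with $O(m)$ facets has a triangulation with $O(m^\delta)$ simplices; see~\cite{Cl} and~\cite[Chapters 5 and 6]{MatBook}. This gives (i). To get (ii), apply (i) to each of the $O(m^r)$ sign patterns.
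\end{proof}

The next lemma is a version of the shallow partition theorem of Matou\v{s}ek~\cite{Mat}. We include its proof, which uses the reweighting method of Welzl~\cite{We}.

\begin{lem}\label{lemsplit}
Let $P$ be a family of rows lying in a cone $\Delta$, and let $g\geq2$ be an integer. There are a set $N\subset P$ of size $O(g\log^2n)$, cones $\Delta_1,\dots,\Delta_g\subset\Delta$, and disjoint subfamilies $P_i\subset P\cap\Delta_i$ such that

(i) $|P_i|=\lfloor|P|/Q\rfloor$ for all $i$, where $Q=O((g\log n)^\delta)$;

(ii) every form that is nonnegative on $N$ cuts $O(\log n)$ of the cones $\Delta_i$.
\end{lem}

\begin{proof}
Let $q$ be a sufficiently large constant multiple of $g\log n$, and let $Q\geq4g$ be a sufficiently large constant multiple of $q^\delta$. Choose $N$ so that it meets every set $\{x\in P:f(x)<0\}$ of size greater than $|P|/(4q)$, where $f$ is a linear form. The forms that are nonnegative on $N$ are the nonnegative combinations of a set $T$ of $n^{O(1)}$ forms. By Carath\'eodory's theorem, each of them is such a combination of at most $r$ members of $T$. So it suffices to obtain (ii) for the members of $T$.

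Give each member of $T$ the weight one, and repeat the following for $i=1,\dots,g$. Choose at most $q$ members of $T$ meeting every set $\{f\in T:f(v)<0\}$, $v\in\R^r$, that carries more than $1/g$ of the total weight. At most $|P|/4$ rows in $P$ make one of the chosen forms negative, and at most $|P|/4$ rows were used in earlier steps. By Proposition~\ref{prtri}(i), there is a cone $\Delta_i\subset\Delta$ which is cut by no chosen form and contains $\lfloor|P|/Q\rfloor$ unused rows. These rows form $P_i$. Considering the generators of $\Delta_i$, we see that the members of $T$ cutting $\Delta_i$ carry at most $r/g$ of the total weight. Double their weights.

The final total weight is at most $(1+r/g)^g|T|=n^{O(1)}$. Therefore, each weight was doubled $O(\log n)$ times.
\end{proof}

We call $N$ the \textit{net} of $P$. We are going to iterate Lemma~\ref{lemsplit}, and from time to time we will shrink the cones so that certain forms keep their signs.

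\begin{notat}\label{notF}
Let $S\subset\R^r$ be a finite set containing the standard basis. The set $F(S)$ consists of the coordinate forms of all bases contained in $S$, and of all forms $\ell\pm2r\,\ell(v)\,\ell'$, where $\ell,\ell'$ are such coordinate forms and $v\in S$. Thus $|F(S)|=O(|S|^{3r})$. We put
$$h=r^2,\qquad L=B^{h+2},\qquad \sigma=\delta+\frac12+\frac{27r^2}{B},\qquad g=\left\lfloor n^{1/(\sigma L)}\right\rfloor,\qquad t=g^L,$$
and $k=\lceil\sqrt t\,\rceil$. Note that $t=n^{1/\sigma+o(1)}$.
\end{notat}

Consider the rooted tree of depth $L$ in which each inner node has $g$ children. It has $t$ leaves.

\begin{lem}\label{lemtree}
One can assign a cone $\Delta_\nu$ to every node $\nu$, and a set of rows $N_\nu\subset\Delta_\nu$ to every inner node, so that the following hold.

(i) The cone of a child is contained in the cone of its parent.

(ii) A form that is nonnegative on $N_\nu$ cuts the cones of $O(\log n)$ children of $\nu$.

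(iii) Let $S_\nu$ consist of the standard basis, and of the sets $N_\mu$ and the generators of $\Delta_\mu$ for all proper ancestors $\mu$ of $\nu$. If the depth of $\nu$ is divisible by $B$, then no form in $F(S_\nu)$ takes both a positive and a negative value on $\Delta_\nu$.

(iv) The cones of the leaves contain disjoint families of $2^rk$ rows each.
\end{lem}

\begin{proof}
We go from the root down and keep a family of rows in the cone of every node. We start with an orthant containing at least $n/2^r$ rows, and we obtain the nets and the children from Lemma~\ref{lemsplit}. Whenever a node $\nu$ of depth divisible by $B$ is created, we apply Proposition~\ref{prtri}(ii) to $F(S_\nu)$. Before going on, we replace $\Delta_\nu$ by the resulting cone that contains the most rows of its family. Shrinking a cone does not affect (i) and (ii).

We have $|S_\nu|\leq g^2$ for large $n$, so a shrinking step divides the size of a family by at most $g^{13r^2}$. A path from the root to a leaf has at most $2L/B$ such steps. Hence every leaf retains at least
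$$n\,t^{-\delta-26r^2/B-o(1)}=t^{1/2+r^2/B-o(1)}\geq2^rk$$
rows.
\end{proof}

We fix this tree. A column of $A$ is nonnegative on all nets. By (i) and (ii),
\begin{equation}\label{eqfew}
\text{every column cuts the cones of polylogarithmically many nodes.}
\end{equation}

\section{Weighting the nodes of the tree}\label{secweight}

The following lemma explains the choice of $F(S)$. Its proof is a Gaussian elimination whose length is bounded in terms of $r$ alone. We put $\theta=2^{-4r^2}$.

\begin{lem}\label{lempivot}
Let $S_0\subset S_1\subset\dots\subset S_h$ be finite subsets of $\R^r$ containing the standard basis. Let $x$ be a vector, and let $y$ be a form with $y(x)\neq0$. Then there are $i\in\{1,\dots,h\}$ and $\ell\in F(S_{i-1})$, with $\ell(x)\neq0$, for which no $v\in S_i$ satisfies both conditions

(a) $f(v)f(x)\geq0$ for all $f\in F(S_{i-1})$;

(b) $|y(v)|<\theta\,|y(x)|\,\ell(v)/\ell(x)$.
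\end{lem}

\begin{proof}
Suppose that the lemma fails, and scale $y$ so that $|y(x)|=1$. Then we can make $h$ successive \textit{queries}. In the $i$th query we name a multiple $\ell$ of a form in $F(S_{i-1})$, with $\ell(x)=1$. We receive a positive multiple $v$ of a vector in $S_i$ which satisfies (a) and
$$\ell(v)=1,\qquad |y(v)|<\theta.$$

We maintain a basis $b_1,\dots,b_r$ consisting of standard basis vectors and received vectors. By $x_j$ and $v_j$ we denote coordinates in the current basis. We claim that, for $s=0,\dots,r$, at most $rs$ queries suffice to get a basis and a set $J$ of $s$ indices with
\begin{equation}\label{eqinv}
|x_j\,y(b_j)|\leq2^{3rs}\theta\quad\text{for all }j\in J.
\end{equation}
Since $r2^{3r^2}\theta<1$, the case $s=r$ contradicts $|y(x)|=1$.

The case $s=0$ is trivial. Assume~\eqref{eqinv} for some $s<r$, and write $\eta=2^{3rs}\theta$. Since $r\eta<1$, there is $m\notin J$ with $x_m\neq0$. Let $\ell$ be the $m$th coordinate form, scaled so that $\ell(x)=1$. We keep this $\ell$ fixed while we replace some of the vectors $b_j$, $j\in J$. An index in $J$ is \textit{new} if its vector has been replaced, and \textit{old} otherwise. When there are $u$ new indices, we require that
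\begin{align*}
&\ell(b_j)=0,\quad |x_j\,y(b_j)|\leq2^u\eta&&\text{for old }j,\\
&\ell(b_j)=1,\quad |y(b_j)|<\theta,\quad |x_j|\leq u/(2r^2)&&\text{for new }j.
\end{align*}
This holds for $u=0$.

Make the next query, say the $i$th, with the form $\ell$, and let $v$ be the answer. If $j$ is new, then $b_j=b/\ell(b)$ for some $b\in S_{i-1}$. So the two forms $z\mapsto\ell(z)\pm2rz_j$ are multiples of members of $F(S_{i-1})$. They are positive at $x$ because $u<r$, and (a) gives
\begin{equation}\label{eqnew}
|v_j|\leq1/(2r)\quad\text{for all new }j.
\end{equation}
Recall that replacing $b_j$ by $v$ changes $x_j$ to $c=x_j/v_j$, and changes every other $x_{j'}$ to $x_{j'}-cv_{j'}$.

Assume first that $|v_j\,y(b_j)|>2r^22^u\eta$ for some old $j$. Take the old $j$ for which this quantity is largest, and replace $b_j$ by $v$. We have $|c|<1/(2r^2)$, and every other old index $j'$ satisfies
$$|cv_{j'}\,y(b_{j'})|\leq|cv_j\,y(b_j)|=|x_j\,y(b_j)|\leq2^u\eta.$$
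Together with~\eqref{eqnew}, this shows that our requirements hold with $u+1$ in place of $u$, and we query again. This case occurs at most $s$ times.

Assume now that $|v_j\,y(b_j)|\leq2r^22^u\eta$ for all old $j$. We have
$$1=\ell(v)=v_m\ell(b_m)+\sum_{j\text{ new}}v_j,$$
so $v_m\ell(b_m)$ lies between $1/2$ and $3/2$. The same is true of $x_m\ell(b_m)$. Therefore, we can replace $b_m$ by $v$, and $|c|\leq3$. After this replacement, $|x_j\,y(b_j)|$ is at most $3\theta$ for $j=m$ and for new $j$, and at most $(1+6r^2)2^u\eta$ for old $j$. Both numbers are at most $2^{3r}\eta$. So $J\cup\{m\}$ satisfies~\eqref{eqinv}, and we have used at most $s+1\leq r$ further queries.
\end{proof}

Let us say precisely which rescalings we need.

\begin{notat}
A \textit{system} of depth $l$ is a choice of a vector $x_\nu\in\Delta_\nu$ for each node $\nu$ of depth $l$. These vectors need not be rows. A \textit{weighting} is a nonnegative function $W$ on the nodes of depth $l$. For a column $y$, we say that $W$ \textit{serves} $(\nu,y)$ \textit{with ratio} $K$ if $W(\nu)>0$ and
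$$\frac{|y(x_\nu)|}{W(\nu)}\,W(\mu)\leq K\,|y(x_\mu)|\quad\text{for all nodes $\mu$ of depth }l.$$
\end{notat}

The indicator of a node serves all pairs involving this node, so $g^l$ weightings are always enough. The main result of this section is that far fewer will do.

\begin{thr}\label{thrweight}
For every system of depth $L$, there are $t^{2/B}(\log n)^{O(1)}$ weightings such that every pair $(\nu,y)$ is served by one of them with ratio $O(1)$.
\end{thr}

\begin{proof}
We prove by induction on $j=0,\dots,B^{h+1}$ that, for every system of depth $Bj$, all pairs can be served with ratio $(r/\theta)^j$ by
\begin{equation}\label{eqcount}
g^{B^{h+1}+j}(\log n)^{O(1)}
\end{equation}
weightings. The induction has a bounded number of steps, and its last case is the theorem. For $j\leq B^h$ the indicators of nodes suffice, so let $j>B^h$. Put
$$j_0=0,\qquad j_i=j-B^{h-i}\quad\text{for }i=1,\dots,h.$$
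For a node $\mu$ of depth $Bj$, we denote its ancestor of depth $Bj_i$ by $\mu_i$. The constant weighting serves all pairs with $y(x_\nu)=0$. So consider a pair $(\nu,y)$, write $x=x_\nu$, and assume $y(x)\neq0$.

\textit{Choice of a range of depths.} Apply Lemma~\ref{lempivot} to the sets $S_{\nu_0}\subset\dots\subset S_{\nu_h}$, and obtain $i$ and $\ell$. Write $\alpha=\nu_{i-1}$. By Lemma~\ref{lemtree}(iii), every $v\in\Delta_\alpha$ satisfies the condition (a), and $\ell$ does not change sign on $\Delta_\alpha$. Choose a generator $u$ of $\Delta_\alpha$ with $w(x)|\ell(u)|\geq|\ell(x)|/r$, where $w$ is a linear form giving the coefficient of $u$ on $\Delta_\alpha$. Then $w(x)>0$, and
$$\frac{\ell(v)}{\ell(x)}\geq\frac{w(v)|\ell(u)|}{|\ell(x)|}\geq\frac{w(v)}{r\,w(x)}\quad\text{for all }v\in\Delta_\alpha.$$
Put $e=\theta|y(x)|/(r\,w(x))$. The condition (b) fails for every $v\in S_{\nu_i}\cap\Delta_\alpha$, so all such $v$ satisfy $|y(v)|\geq e\,w(v)$. In particular,
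\begin{equation}\label{equ}
|y(u)|\geq e.
\end{equation}
Further, $y$ is nonnegative on the rows. Hence the form $f=y-ew$ is nonnegative on $N_\beta$ for every ancestor $\beta$ of $\nu$ whose depth is at least $Bj_{i-1}$ and less than $Bj_i$.

Call a node an \textit{obstacle} for $(\nu,y)$ if it is not an ancestor of $\nu$ and one of the following holds:

(1) it is a child of such a node $\beta$, and $f$ cuts its cone;

(2) it has depth $Bj_{i-1}$, and $y$ cuts its cone.

\noindent By Lemma~\ref{lemtree}(ii) and~\eqref{eqfew}, the number of obstacles is at most a polylogarithmic number $\pi\geq2$. Take each node into a set $T$ independently with probability $1/\pi$. With probability at least $\pi^{-L-1}/4$, the set $T$ contains the path from the root to $\nu$ and no obstacle. There are $n^{O(1)}$ pairs $(\nu,y)$, so some polylogarithmic family $\mathcal T$ contains such a set $T$ for every pair.

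\textit{The weightings.} Number the generators of every cone. Fix $i\in\{1,\dots,h\}$ and $z\in\{1,\dots,r\}$. For a node $\alpha'$ of depth $Bj_{i-1}$, let $u_{\alpha'}$ be the $z$th generator of its cone, and let $w_{\alpha'}$ be the corresponding coefficient; both are zero if there is no such generator. The vectors $u_{\alpha'}$ form a system of smaller depth. Let $V$ be one of the weightings provided for it by the inductive assumption; for $i=1$, just take $V=1$. Let $T\in\mathcal T$, and let $p$ be one of the $g^{B(j-j_i)}$ positions which a node $\mu$ of depth $Bj$ can have in the subtree of $\mu_i$. We define
$$W(\mu)=w_{\mu_{i-1}}(x_\mu)\,V(\mu_{i-1})$$
if $\mu$ has position $p$ and the path from the root to $\mu$ lies in $T$, and $W(\mu)=0$ otherwise.

Let us count these weightings up to polylogarithmic factors. For $i=1$ there are $g^{B^h}$ of them. For $i>1$ we have $B(j-j_i)=j-j_{i-1}$, so their number is
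$$g^{j-j_{i-1}}\cdot g^{B^{h+1}+j_{i-1}}=g^{B^{h+1}+j}.$$
This agrees with~\eqref{eqcount}.

\textit{Verification.} Return to the pair $(\nu,y)$, with $i$, $\alpha$, and $u$ as above. Take the index $z$ of $u$, the position $p$ of $\nu$, and a set $T$ suitable for this pair. Take $V$ serving $(\alpha,y)$ with ratio $K=(r/\theta)^{j-1}$. Then $W(\nu)=w(x)V(\alpha)>0$. Let $\mu\neq\nu$ satisfy $W(\mu)>0$, and write $\alpha'=\mu_{i-1}$. By the definition of $e$, it is enough to show that
\begin{equation}\label{eqgoal}
\frac{e}{V(\alpha)}\,V(\alpha')\,w_{\alpha'}(x_\mu)\leq K\,|y(x_\mu)|.
\end{equation}
Suppose $\alpha'=\alpha$. Since $\mu$ and $\nu$ have the same position, we have $\mu_i\neq\nu_i$. So the path to $\mu$ leaves the path to $\nu$ at a child of one of the nodes $\beta$. This child is not an obstacle, hence $f(x_\mu)\geq0$, which implies~\eqref{eqgoal}. Suppose $\alpha'\neq\alpha$. Then $y$ does not cut $\Delta_{\alpha'}$, so $y(x_\mu)\geq w_{\alpha'}(x_\mu)\,|y(u_{\alpha'})|$. By~\eqref{equ} and the choice of $V$, we have $eV(\alpha')/V(\alpha)\leq K|y(u_{\alpha'})|$, and~\eqref{eqgoal} follows again.
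\end{proof}

\section{Factoring matrices with a penalty term}\label{secpen}

In this section we show that certain signed matrices acquire a small nonnegative rank after we add a penalty that vanishes in prescribed positions. Hamming distances play a related role in the work of Hrube\v{s}~\cite{Hr}.

\begin{notat}\label{notH}
Let $q=2^\lambda$ be the least power of two with $q^2\geq t$, and let $\kappa=2\lambda(\lambda+3)$. For $a,b\in\Omega=\{1,\dots,q\}^2$, we denote by $H(a,b)\in\{0,1,2\}$ the number of coordinates in which $a$ and $b$ differ. We write $[\,\cdot\,]$ for the indicator of a condition. Clearly, $\rk(H)\leq2q$.
\end{notat}

\begin{lem}\label{lemrect}
If $\Omega_1,\Omega_2\subset\Omega$ are disjoint, then the matrix $H(a,b)-[a\in\Omega_1][b\in\Omega_2]$ is nonnegative and has nonnegative rank at most $6q$.
\end{lem}

\begin{proof}
The complement of $\Omega_1\times\Omega_2$ splits into two submatrices on which our matrix equals $H$. Let $\chi$ be the indicator of $\Omega_1$. On $\Omega_1\times\Omega_2$, our matrix is
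$$\big([a_1\neq b_1]-\chi(a_1,a_2)+\chi(b_1,a_2)\big)+\big([a_2\neq b_2]-\chi(b_1,a_2)+\chi(b_1,b_2)\big).$$
Both summands are nonnegative. The first has at most $q$ distinct columns, and the second has at most $q$ distinct rows.
\end{proof}

In the following lemma, the ratios of the numbers $\tau_a$ may be arbitrarily large.

\begin{lem}\label{lemtwo}
For any positive numbers $\tau_a$, $a\in\Omega$, the matrix
$$\tau_a-\tau_b+\kappa(\tau_a+\tau_b)H(a,b)$$
is nonnegative and has nonnegative rank $O(q\lambda)$.
\end{lem}

\begin{proof}
Give the elements of $\Omega$ new labels $(I,i)\in\{0,\dots,q-1\}^2$ so that $\tau$ is nondecreasing in the lexicographic order. Let $a$ and $b$ have labels $(I,i)$ and $(J,j)$. Let $\dist$ denote the Hamming distance between binary expansions of length $\lambda$, and write $D=\dist(i,j)$. Both $D$ and $\lambda-D$ have nonnegative rank at most $2\lambda$.

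Each of $D$ and $\dist(I,J)$ is a sum of $2\lambda$ products of indicators of disjoint sets, and $\dist(I,J)-[I\neq J]$ has nonnegative rank at most $q$. By Lemma~\ref{lemrect}, the matrices $2\lambda H-D$ and $2\lambda H-[I\neq J]$ have nonnegative rank $O(q\lambda)$. So it suffices to prove the same bound for
$$E=\tau_a-\tau_b+\tau_bD+(\lambda+2)(\tau_a+\tau_b)[I\neq J].$$

Define
$$\varphi(I,i)=\prod_{s\leq I}\frac{\tau_{(s,i)}}{\tau_{(s,0)}},\qquad\omega=\frac{\varphi(I,i)}{\varphi(J,i)},\qquad G=\omega\,\big(\tau_{(J,i)}-\tau_b+\tau_bD\big).$$
The matrix $G$ is nonnegative, and its rows with a given $i$ are proportional. Thus $\rk(G)\leq q$. The monotonicity of $\tau$ shows that
$$\omega\leq\tau_a/\tau_{(J+1,0)}\quad\text{if }I>J,\qquad\omega\leq\tau_{(J,0)}/\tau_{(J,i)}\quad\text{if }I<J.$$
So both $\omega\tau_{(J,i)}$ and $\omega\tau_b$ are at most $\tau_a$ if $I>J$, and at most $\tau_b$ if $I<J$.

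Now fix $J$, so that $\omega$ depends on the row only. On the rows with $I=J$, we have $E=G$. On the other rows,
\begin{align*}
E-G={}&\tau_a+\tau_bD+\omega\tau_b+\omega\tau_b(\lambda-D)\\
&+\big((\lambda+2)(\tau_a+\tau_b)-\tau_b-\omega\tau_{(J,i)}-\lambda\omega\tau_b\big).
\end{align*}
The first line has nonnegative rank $O(\lambda)$. On each of the two ranges $I>J$ and $I<J$, the second line is a sum of boundedly many nonnegative matrices of rank at most two. For such matrices, the rank and the nonnegative rank coincide~\cite{CR}. It remains to sum over the $q$ values of $J$.
\end{proof}

We can now pass from two terms to any fixed number of terms.

\begin{lem}\label{lemmany}
Let $u_{az}>0$ be given for $a$ in a subset $\Omega'\subset\Omega$ and $z=1,\dots,r$. Consider finitely many pairs $(b,e)\in\Omega'\times\R^r$ satisfying $\sum_zu_{bz}e_z\geq0$. Then the matrix whose entry in the row $a$ and the column $(b,e)$ is
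$$\sum_{z=1}^ru_{az}\big(e_z+\kappa H(a,b)|e_z|\big)$$
is nonnegative and has nonnegative rank $O(q\lambda)$.
\end{lem}

\begin{proof}
Let $e_z^+$ and $e_z^-$ be the positive and negative parts of $e_z$. Since $\sum_zu_{bz}e_z^+\geq\sum_zu_{bz}e_z^-$, there are nonnegative numbers $f_{zz'}$ and $s_z$, depending on the column only, such that
$$u_{bz}e_z^+=s_z+\sum_{z'}f_{zz'},\qquad u_{bz'}e_{z'}^-=\sum_zf_{zz'}.$$
With $\tau_a^{zz'}=u_{az}/u_{az'}$ and $H=H(a,b)$, the entry in question equals
$$\sum_zs_z\frac{u_{az}}{u_{bz}}(1+\kappa H)+\sum_{z,z'}f_{zz'}\frac{u_{az'}}{u_{bz}}\Big(\tau_a^{zz'}-\tau_b^{zz'}+\kappa\big(\tau_a^{zz'}+\tau_b^{zz'}\big)H\Big).$$
Every summand is obtained from $1+\kappa H$, or from a matrix as in Lemma~\ref{lemtwo}, by selecting rows and columns and multiplying them by nonnegative numbers.
\end{proof}

\section{Main results}\label{secmain}

We first find a set of rows on which a power of $t$ can be saved.

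\begin{lem}\label{lemblock}
Under Convention~\ref{conv}, some $kt$ rows of $A$ form a submatrix of nonnegative rank at most $t^{1+2r/B}(\log n)^{O(1)}$.
\end{lem}

\begin{proof}
Identify the leaves of the tree with distinct elements of $\Omega$. By Lemma~\ref{lemtree}(iv), we can assign to every leaf $c$ its own $k$ rows, all lying in the relative interior of one face of $\Delta_c$. Number these rows by $1,\dots,k$. Let $v_{c1},\dots,v_{cr}$ be the generators of that face, completed by zero vectors. Every row of $c$ can be written as
$$x=\sum_zx_zv_{cz}\quad\text{with all }x_z>0.$$
Let $A'$ be the submatrix formed by these $kt$ rows. We call a leaf $c$ \textit{near} for a column $y$ if $y(v_{cz})<0$ for some $z$, and \textit{far} otherwise. By~\eqref{eqfew}, every column has at most $\pi$ near leaves, where $\pi\geq1$ is polylogarithmic.

Apply Theorem~\ref{thrweight} to each of the $r$ systems $(v_{cz})_c$. We obtain a constant $K\geq1$ and $t^{2r/B}(\log n)^{O(1)}$ tuples $W=(W_1,\dots,W_r)$ with the following property. To every pair $(c,y)$ we can assign a tuple for which all $W_z(c)$ are positive and the numbers $e_z=y(v_{cz})/W_z(c)$ satisfy
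\begin{equation}\label{eqdom}
W_z(a)\,|e_z|\leq K\,|y(v_{az})|\quad\text{for all leaves $a$ and all }z.
\end{equation}

Put $\gamma=1/(4\pi K(1+2\kappa))$ and $m=\lceil\gamma^{-2}\log^2n\rceil$; the number $m$ is polylogarithmic. Choose sets of leaves $T_1,\dots,T_m$ by including every leaf in every set independently with probability $\gamma$. If $c$ is near for $y$, let $I(c,y)$ consist of those $j$ for which $c$ is the only leaf in $T_j$ that is near for $y$. The expected size of $I(c,y)$ is at least $3\gamma m/4$. By the Chernoff bound and a union bound over $n^{O(1)}$ events, we can fix the sets so that
\begin{equation}\label{eqhash}
|I(c,y)|\geq\gamma m/2,\qquad|\{j:a,c\in T_j\}|\leq2\gamma^2m
\end{equation}
for all near pairs $(c,y)$ and all distinct leaves $a,c$.

For every tuple $W$ and every $j$, we define a matrix $G^{W,j}$ of the same size as $A'$. Its column $y$ is zero unless some near pair $(c,y)$ is assigned to $W$ and has $j\in I(c,y)$. Such a leaf $c$ is unique. In this case, let $x$ be a row of a leaf $a$. If $a\in T_j$ and all $W_z(a)$ are positive, we put
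$$G^{W,j}(x,y)=\frac1{|I(c,y)|}\sum_zx_z\,W_z(a)\big(e_z+\kappa H(a,c)|e_z|\big),$$
and otherwise the entry is zero. For $a=c$, the sum over $z$ equals $y(x)\geq0$. So Lemma~\ref{lemmany}, with $u_{az}=x_zW_z(a)$, applies to the rows carrying any given number from $1,\dots,k$. Therefore, $\rk(G^{W,j})=O(kq\lambda)=O(t\log t)$. The sum $G$ of all these matrices satisfies
$$\rk(G)\leq t^{1+2r/B}(\log n)^{O(1)}.$$

It remains to examine $A'-G$ on the rows $x$ of a leaf $a$. Suppose that $a$ is near for $y$. Then only the pair $(a,y)$ contributes to $G(x,y)$, and its contributions sum to $y(x)$. So the entry of $A'-G$ is zero. Suppose that $a$ is far for $y$. Then $G(x,y)=\sum_zx_z\,\psi_z(a,y)$, where $\psi_z(a,y)$ does not depend on the row $x$ of $a$. Summing over the near leaves and using~\eqref{eqdom} and~\eqref{eqhash}, we get
$$\psi_z(a,y)\leq\pi\cdot\frac{2\gamma^2m}{\gamma m/2}\cdot(1+2\kappa)K\,y(v_{az})=y(v_{az}).$$
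So the entry of $A'-G$ is $\sum_zx_z\,(y(v_{az})-\psi_z(a,y))$, where all factors are nonnegative. Thus $A'-G$ has nonnegative rank at most $r$ on the rows of each leaf, and $\rk(A')\leq\rk(G)+rt$.
\end{proof}

Removing such sets of rows one after another gives our bound for matrices.

\begin{thr}\label{thrmain}
For every integer $d\geq2$ and every $\varepsilon>0$, there is a constant $C$ such that every nonnegative $m$-by-$n$ matrix of rank at most $d+1$ has nonnegative rank at most
$$C\,\min\{m,n\}^{1-\frac1{2\lfloor d/2\rfloor+1}+\varepsilon}.$$
\end{thr}

\begin{proof}
Put $r=d+1$ and $\beta=1/(2\delta+1)-\varepsilon$; we can assume $\beta>0$. Let $\rho(n)$ be the largest nonnegative rank of a nonnegative matrix with $n$ rows and rank at most $r$. By transposition, it suffices to show that $\rho(n)=O(n^{1-\beta})$.

The nonnegative vectors in the column space of such a matrix are the nonnegative combinations of at most $n^r$ extreme vectors. Replacing the columns by these vectors cannot decrease the nonnegative rank. So $\rho(n)$ is attained by a matrix as in Convention~\ref{conv}.

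Lemma~\ref{lemblock} gives $s=kt$ rows of this matrix whose nonnegative rank is at most
$$s\,t^{-1/2+2r/B+o(1)}=s\,n^{-(1/2-2r/B)/\sigma+o(1)}.$$
As $B$ grows, $(1/2-2r/B)/\sigma$ tends to $1/(2\delta+1)$. Fix $B$ for which this number exceeds $\beta$. Then, for every $n$ above some $n_0$, there is $s\in\{1,\dots,n\}$ with
$$\rho(n)\leq\rho(n-s)+s\,n^{-\beta}.$$
By induction, $\rho(n)\leq n_0+\sum_{i=1}^ni^{-\beta}=O(n^{1-\beta})$.
\end{proof}

The corresponding statement for polytopes is now immediate.

\begin{thr}\label{thrpoly}
Fix $d\geq2$ and $\varepsilon>0$. A $d$-dimensional polytope with $n$ vertices, or with $n$ facets, has extension complexity $O(n^{1-1/(d+1)+\varepsilon})$ if $d$ is even, and $O(n^{1-1/d+\varepsilon})$ if $d$ is odd.
\end{thr}

\begin{proof}
Apply Theorem~\ref{thrmain} to a slack matrix, and use Theorem~\ref{thrYan}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
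L. B. Beasley, T. J. Laffey, Real rank versus nonnegative rank, \textit{Linear Algebra Appl.}, \textbf{431} (2009), 2330--2335.

\bibitem{BHKL}
A. E. Black, C. Hertrich, S. Kober, G. Loho, Two linear programs are better than one, preprint arXiv:2610.15909.

\bibitem{Cl}
K. L. Clarkson, A randomized algorithm for closest-point queries, \textit{SIAM J. Comput.}, \textbf{17} (1988), 830--847.

\bibitem{CR}
J. E. Cohen, U. G. Rothblum, Nonnegative ranks, decompositions, and factorizations of nonnegative matrices, \textit{Linear Algebra Appl.}, \textbf{190} (1993), 149--168.

\bibitem{FRT}
S. Fiorini, T. Rothvo{\ss}, H. R. Tiwary, Extended formulations for polygons, \textit{Discrete Comput. Geom.}, \textbf{48} (2012), 658--668.

\bibitem{GG}
N. Gillis, F. Glineur, On the geometric interpretation of the nonnegative rank, \textit{Linear Algebra Appl.}, \textbf{437} (2012), 2685--2712.

\bibitem{Hr}
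P. Hrube\v{s}, On $\epsilon$-sensitive monotone computations, \textit{Comput. Complexity}, \textbf{29} (2020), article 6.

\bibitem{KSZ}
M. Kwan, L. Sauermann, Y. Zhao, Extension complexity of low-dimensional polytopes, \textit{Trans. Amer. Math. Soc.}, \textbf{375} (2022), 4209--4250.

\bibitem{Mat}
J. Matou\v{s}ek, Reporting points in halfspaces, \textit{Comput. Geom.}, \textbf{2} (1992), 169--186.

\bibitem{MatBook}
J. Matou\v{s}ek, \textit{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Pad}
A. Padrol, Extension complexity of polytopes with few vertices or facets, \textit{SIAM J. Discrete Math.}, \textbf{30} (2016), 2162--2176.

\bibitem{PP}
A. Padrol, J. Pfeifle, Polygons as sections of higher-dimensional polytopes, \textit{Electron. J. Combin.}, \textbf{22} (2015), paper 1.24.

\bibitem{Sh1}
Ya. Shitov, An upper bound for nonnegative rank, \textit{J. Combin. Theory Ser. A}, \textbf{122} (2014), 126--132.

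\bibitem{Sh2}
Ya. Shitov, Sublinear extensions of polygons, preprint arXiv:1412.0728.

\bibitem{We}
E. Welzl, Partition trees for triangle counting and other range searching problems, in \textit{Proc. 4th Symp. on Computational Geometry}, ACM, 1988, 23--33.

\bibitem{Yan}
M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \textit{J. Comput. System Sci.}, \textbf{43} (1991), 441--466.

\end{thebibliography}
\end{document}
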